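\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Weyl group representations over arbitrary rings]{Weyl group representations on Schubert varieties over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tymoczko proved that the complex equivariant cohomology of a Schubert variety has a basis of classes invariant under the Weyl group. This paper determines when the same is true over an arbitrary commutative ring, for every Schubert variety in every $G/P$ with $G$ reductive. An invariant basis exists exactly when the Schubert classes indexed by the cells of the variety are polynomials in Chern classes of homogeneous line bundles on $G/B$. This in turn is an avoidance condition for an explicit set of Weyl group elements, each of length one or of length $p+1$ for a torsion prime $p$. The proof constructs Schubert polynomials at torsion primes for all elements that avoid this set.
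\end{abstract}
\maketitle

\section{Introduction}

The Weyl group acts on the equivariant cohomology of each Schubert variety, although it rarely acts on the variety. J.~Tymoczko constructed this representation with complex coefficients and proved that it has a basis of invariant classes \cite{T1}. The representation is defined over the integers, but the proof averages over the Weyl group, and over other rings the conclusion can fail. We determine exactly when it holds.

Let $G$ be a connected complex reductive group, with maximal torus, Borel subgroup and parabolic subgroup $T\subseteq B\subseteq P$. Let $W$ be the Weyl group and $\Lambda$ the character lattice of $T$. For a commutative ring $k$, write $S_k=\Sym(\Lambda)\otimes k=H^*_T(\mathrm{pt};k)$. Let $W^P$ be the set of minimal coset representatives, let $X_w\subseteq G/P$ be the Schubert variety of $w\in W^P$, and put $I_w=\{v\in W^P: v\leq w\}$. Then $H^*_T(X_w;k)$ is free over $S_k$ on the Schubert classes $\xi^v$ with $v\in I_w$, and $W$ acts by
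\begin{equation}\label{action}
s_i(f\xi^v)=\left\{\begin{array}{ll} s_i(f)\,\xi^v & \textup{ if } s_iv>v,\\ s_i(f)\,(\xi^v-\alpha_i\xi^{s_iv}) & \textup{ if } s_iv<v.\end{array}\right.
\end{equation}
The induced action on ordinary cohomology is trivial for every $k$. We write $\sigma_v\in H^*(G/B;k)$ for the ordinary Schubert class and $c:S_k\to H^*(G/B;k)$ for the characteristic map. Cohomological degrees are halved throughout.

We say that $u$ is a \emph{factor} of $v$ if $v=v_1uv_2$ with $\ell(v)=\ell(v_1)+\ell(u)+\ell(v_2)$. Dynkin diagrams are numbered as in \cite{Bou}, and a string such as $232$ stands for $s_2s_3s_2$. For a set $K$ of nodes, $\Cox(K)$ is the set of products of the $s_i$ with $i\in K$, each used once. Table \ref{table} defines the \emph{$p$-obstructions} of an irreducible Weyl group. They have length $p+1$, and there are none for types and primes not listed.

\begin{table}[ht]
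\begin{tabular}{|c|c|p{3.3in}|}
\hline Type & $p$ & $p$-obstructions\\ \hline
$G_2$ & $2$ & $121$ and $212$\\ \hline
$B_n$ $(n\geq3)$, $F_4$ & $2$ & $\Cox\{m-2,m-1,m\}$, $s_ms_{m-1}s_m$, and $s_{m-1}s_ms_{m-1}$, where $m=n$ for $B_n$ and $m=3$ for $F_4$\\ \hline
$D_n$ $(n\geq4)$, $E_n$ & $2$ & $\Cox(K)$, where $K$ consists of the branch node and two of its neighbors\\ \hline
$F_4$ & $3$ & $\Cox\{1,2,3,4\}$; and $1232$, $1323$, $4323$, $4232$ with their inverses\\ \hline
$E_6,E_7,E_8$ & $3$ & $\Cox(K)$, where $K$ is connected, has four nodes, and contains at least two of $2,3,5$; and $3432$, $3435$, $5452$, $5453$ with their inverses\\ \hline
$E_8$ & $5$ & the $v$ of length six with $N(v)\not\equiv0 \pmod{25}$\\ \hline
\end{tabular}
\smallskip
\caption{The $p$-obstructions}\label{table}
\end{table}

The last row uses the following word, in which each letter has the weight written beneath its block:
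\begin{equation}\label{word}
\underbrace{876}_{0}\;\underbrace{5431243542}_{1}\;\underbrace{654317654387654}_{2}\;\underbrace{2}_{5}\;\underbrace{456783456713456}_{3}\;\underbrace{2453421345}_{4}\;\underbrace{678}_{5}.
\end{equation}
The integer $N(v)$ is the sum, over all subwords that are reduced words for $v$, of the product of the weights.

A \emph{$k$-obstruction} for $G$ is an element of either of two kinds:
\begin{itemize}
\item a simple reflection $s_i$ for which no $\lambda\in\Lambda\otimes k$ has $\langle\lambda,\alpha_j^\vee\rangle=\delta_{ij}$ for all $j$;
\item a $p$-obstruction in an irreducible component of $W$, for a prime $p$ that is not invertible in $k$.
\end{itemize}
The first kind does not occur when the derived group of $G$ is simply connected.

\begin{theorem}\label{main}
Fix $G$, $P$, $w\in W^P$, and a commutative ring $k$. Write $1^d$ for the trivial representation in degree $d$. The following are equivalent:
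\begin{enumerate}
\item $H^*_T(X_w;k)$ has an $S_k$-basis of homogeneous $W$-invariant classes;
\item $H^*_T(X_w;k)\cong\bigoplus_{v\in I_w}1^{\ell(v)}\otimes S_k$ as a graded $k[W]$-module;
\item $\sigma_v$ lies in the image of $c:S_k\to H^*(G/B;k)$ for every $v\in I_w$;
\item no element of $I_w$ has a $k$-obstruction as a factor.
\end{enumerate}
When $P=B$, the last condition says that $w\not\geq u$ for every $k$-obstruction $u$.
\end{theorem}

Conditions (1) and (2) are the two equivariant statements in the main theorem of \cite{T1}, which is the case $k=\C$ and $P=B$. In simply laced types the integral answer is especially short.

\begin{corollary}\label{DE}
Let $G$ be simply connected of type $D_n$ or $E_n$, and suppose $2$ is not invertible in $k$. Then $H^*_T(X_w;k)$ has an invariant basis if and only if the support of $w$ does not contain the branch node together with two of its neighbors.
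\end{corollary}

For instance, the smooth toric threefold $X_{s_1s_2s_3}$ in the flag variety of $\mathrm{Spin}_8$ has no invariant basis over $\Z$. The answer can also depend on more than the residue characteristics of $k$. The curve $X_{s_2}$ in the flag variety of $PGL_4$ has an invariant basis over $\F_2$ but not over $\Z/4$.

Equation \eqref{action} goes back to M.~Brion \cite{Br}; see \cite{T2} and \cite{MNS} for partial flag varieties and other cohomology theories. The integral results we know of treat the group as a whole. M.~Demazure showed that $c$ is surjective exactly when the torsion index of $G$ is invertible \cite{D}. Invariant bases for all $w$ follow easily in that case, and T.~Holm and R.~Sjamaar studied the role of the torsion index for general $G$-spaces \cite{HS}. For $GL_n$ the invariant classes come from the Schubert polynomials of Lascoux and Sch\"utzenberger \cite{LS}. For orthogonal groups, integral Schubert polynomials are obtained by enlarging the polynomial ring \cite{BH}, \cite{IMN}. Theorem \ref{main} instead decides, one Schubert variety at a time, what survives at a torsion prime. We rely on the computation of the Chow ring of $G$ by R.~Marlin \cite{Ma} and by S.~Kaji and M.~Nakagawa \cite{KN}; see also \cite{DZ}.

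The main implication is from (4) to (1). A polynomial that represents $\sigma_v$ need not give an invariant class supported on $I_w$, because it may have unwanted divided differences. Correcting it is a problem in $H^1(W,S_k)$. We show combinatorially that the problem arises only in a bounded range of degrees, and then solve it in that range. Section \ref{obstructions} identifies the obstructions, Section \ref{construct} constructs the polynomials, and Section \ref{general} passes to all reductive groups and all rings. We do not treat Kac--Moody groups, nor the question in \cite{T1} of realizing the action geometrically.

\section{Background}

\subsection{Factors in Weyl groups}

The \emph{support} of $v$ is the set of nodes occurring in its reduced words. If $v=v_1v_2$ with lengths adding, then $v_1$ is a \emph{prefix} and $v_2$ is a \emph{suffix} of $v$. The set $I_w$ is closed under taking suffixes.

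\begin{definition}
An arm is a path $j_1,\ldots,j_m$ in the Dynkin diagram, with simple edges, such that none of $j_1,\ldots,j_{m-1}$ has a neighbor outside the path.
\end{definition}

Every single node is an arm. In types $D$ and $E$, a connected set of nodes lies in an arm unless it contains the branch node and two of its neighbors.

\begin{lemma}\label{coxfactor}
If $v$ has connected support $J$ and $K\subseteq J$ is connected, then some element of $\Cox(K)$ is a factor of $v$.
\end{lemma}

\begin{proof}
In an element of $\Cox(J)$, an end node of $J$ can be moved to the beginning or the end of the word. Deleting end nodes one at a time reduces us to $K=J$. Call $v$ \emph{tight} if deleting any left or right descent shrinks its support. Every element has a tight factor with the same support. We show by induction on $|J|$ that a tight $v$ lies in $\Cox(J)$, and may assume $|J|\geq2$.

Let $a$ be a left descent and write $v=s_av'$, so that $a$ is not in the support of $v'$. That support contains a neighbor of $a$, so $v'\alpha_a\neq\alpha_a$ and $a$ is not a right descent of $v$. Suppose $a$ is not an end node of $J$. Write $v'=v_1\cdots v_r$ according to the components of $J\setminus\{a\}$. Each $s_av_t$ is tight with smaller support, and induction finishes the proof.

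We may therefore assume that all left and right descents are end nodes. There are at most three end nodes, so after inverting $v$ we may assume $a$ is the only left descent. Its neighbor $a'$ is then the only left descent of $v'$.

If $J$ is not simply laced, it is a path with ends $a$ and $b$, and $v=s_av''s_b$. The support of $v''$ is the interior of the path, which is empty or of type $A$ or $B_2$. The only left descent of $v''$ is one end of the interior and its only right descent is the other. This forces $v''$ to be a Coxeter element.

If $J$ is simply laced, normalize roots by $(\alpha,\alpha)=2$ and take a reduced word $v'=s_{j_1}\cdots s_{j_r}$. Each root $s_{j_1}\cdots s_{j_{t-1}}\alpha_{j_t}$ involves $\alpha_{a'}$ but not $\alpha_a$, so its inner product with $\alpha_a$ is $-1$. Hence $\beta=(v')^{-1}\alpha_a$ equals $\sum m_j\alpha_j$, where $m_j$ counts the occurrences of $j$ in $a\,j_1\cdots j_r$. If $j\neq a$ and $(\beta,\alpha_j)>0$, then $v'\alpha_j$ is negative. In that case $j$ is a right descent of $v$, and $m_j=1$ by tightness. Thus the root $\gamma=\sum_{j\in J}\alpha_j$ satisfies $(\beta,\beta-\gamma)\leq0$. So $\beta=\gamma$ and every $m_j$ is $1$.
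\end{proof}

\subsection{Schubert classes and the characteristic map}

The action of $W$ on $H^*_T(G/B;\Z)$ is given on localizations by $(z\cdot\xi)(z')=z(\xi(z^{-1}z'))$. It satisfies Equation \eqref{action} by \cite{T1}, since there is no torsion. The span of the $\xi^v$ with $v\in I_w$ is a submodule, and restriction identifies it with $H^*_T(X_w;k)$. This is the action we study. (The class $\xi^v$ is written $[\Omega_v]$ in \cite{T1}.)

We use two standard formulas. Given a reduced word $z=s_{i_1}\cdots s_{i_r}$, put $\beta_t=s_{i_1}\cdots s_{i_{t-1}}\alpha_{i_t}$. Billey's formula \cite{Bi} says that $\xi^v(z)$ is the sum, over subwords that are reduced words for $v$, of the product of the corresponding $\beta_t$. Writing $\sigma_i=\sigma_{s_i}$ and $\omega_i$ for the fundamental weights, Chevalley's formula \cite{BGG} says that
\[\sigma_i\sigma_u=\sum_{\beta>0,\ \ell(us_\beta)=\ell(u)+1}\langle\omega_i,\beta^\vee\rangle\,\sigma_{us_\beta}.\]

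The divided differences $\partial_i=(1-s_i)/\alpha_i$ act on $S_\Z$, and hence on $S_k$. They satisfy $\partial_i(fg)=\partial_i(f)g+s_i(f)\partial_i(g)$. Composing them along reduced words gives operators $\partial_v$, with $\partial_u\partial_v=\partial_{uv}$ if the lengths add and $\partial_u\partial_v=0$ otherwise. The ring homomorphism $c$ is given on a homogeneous polynomial by
\[c(f)=\sum_{\ell(v)=\deg f}\partial_v(f)\,\sigma_v.\]
Over $\Q$ it is surjective, and its kernel is generated by the invariants of positive degree \cite{BGG}, \cite{D}.

By \cite{Gr}, the quotient of $H^*(G/B;\Z)$ by the ideal generated by $c(\Lambda)$ is the Chow ring $CH^*(G)$, and $\sigma_v$ maps to the class of $\overline{B^-vB}$. The next statement is read off from the presentations of $CH^*(G)$ in \cite{Ma} and in \cite[Theorem 1.1 and the table following it]{KN}.

\begin{proposition}[Marlin, Kaji--Nakagawa]\label{chow}
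Let $G$ be simple and simply connected, and let $k=\Z_{(p)}$.
\begin{enumerate}
\item If $(G,p)$ is not in Table \ref{table}, then $c$ is surjective.
\item If $(G,p)$ is in Table \ref{table}, then $c$ is surjective in degrees at most $p$, and its cokernel in degree $p+1$ is $\Z/p$.
\item That cokernel is generated by $\sigma_{1234}$ for $(F_4,3)$, by $\sigma_{6542}$ for $(E_n,3)$, and by $\sigma_{136542}$ for $(E_8,5)$. In the last case, $\sigma_{136542}$ and the $\sigma_i$ generate the $k$-algebra $H^*(G/B;k)$.
\end{enumerate}
\end{proposition}

\subsection{Invariant classes and Schubert polynomials}

By Equation \eqref{action}, a class $\sum g_u\xi^u$ is fixed by $s_i$ if and only if
\begin{equation}\label{invariance}
s_i(g_{s_iu})=g_{s_iu}\quad\textup{and}\quad\alpha_i(\partial_ig_u+g_{s_iu})=0\qquad\textup{whenever } s_iu>u.
\end{equation}
So for each $f\in S_k$ the class
\[\tilde c(f)=\sum_{u\in W}(-1)^{\ell(u)}\partial_u(f)\,\xi^u\]
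is invariant. Its localization at $e$ is $f$, and hence its localization at $z$ is $z(f)$.

\begin{definition}
A Schubert polynomial for $v$ over $k$ is a homogeneous $f\in S_k$ of degree $\ell(v)$ such that $\partial_vf=1$, and $\partial_uf=0$ unless $u$ is a suffix of $v$.
\end{definition}

For such an $f$ we have $c(f)=\sigma_v$. Moreover $\tilde c(f)$ is $\pm\xi^v$ plus a combination of the $\xi^u$ with $u$ a proper suffix of $v$. So if every $v\in I_w$ has a Schubert polynomial over $k$, then $H^*_T(X_w;k)$ has an invariant basis. The next lemma collects three standard constructions.

\begin{lemma}\label{standard}
The element $v$ has a Schubert polynomial over $k$ in each of these cases:
\begin{enumerate}
\item $v=v_1v_2$, the supports of $v_1$ and $v_2$ are disjoint and not adjacent, and both elements have Schubert polynomials over $k$;
\item the support of $v$ lies in an arm $j_1,\ldots,j_m$, and $s_{j_1}$ is not a $k$-obstruction;
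\item $c:S_k\to H^*(G/B;k)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), each $\partial_i$ kills all divided differences of at least one of the two polynomials. By the Leibniz rule their product is a Schubert polynomial for $v$.

In case (2), choose $x_1\in\Lambda\otimes k$ with $\langle x_1,\alpha_j^\vee\rangle=\delta_{j,j_1}$ and put $x_{t+1}=x_t-\alpha_{j_t}$. Then $\partial_{j_t}$ acts on polynomials in $x_1,\ldots,x_{m+1}$ as the usual $t$-th divided difference. Each $\partial_j$ with $j$ outside the arm kills all polynomials in $x_1,\ldots,x_m$. The Lascoux--Sch\"utzenberger polynomials for permutations of $m+1$ letters involve only $x_1,\ldots,x_m$, and divided differences send them to one another or to zero \cite{LS}. So they have the required properties.

In case (3), choose $\delta$ with $c(\delta)=\sigma_{w_0}$ and take $f=\partial_{v^{-1}w_0}\delta$.
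\end{proof}

\section{The obstructions}\label{obstructions}

In this section $G$ is simple and simply connected, and $(G,p)$ is in Table \ref{table}. Fix an identification of the cokernel in Proposition \ref{chow}.2 with $\F_p$. For $v$ of length $p+1$, let $\phi(v)\in\F_p$ be the image of $\sigma_v$. Every product of two classes of positive degree has image zero. We will prove:

\begin{proposition}\label{phi}
An element $v$ of length $p+1$ has $\phi(v)\neq0$ if and only if it is a $p$-obstruction.
\end{proposition}

\subsection{Relations}

\begin{lemma}\label{relations}
Let $v$ have length $p+1$.
\begin{enumerate}
\item If the support of $v$ is disconnected or lies in an arm, then $\phi(v)=0$.
\item If $v\in\Cox(K)$ with $K$ connected, then reversing the relative order of one pair of adjacent nodes, and of no other adjacent pair, changes the sign of $\phi(v)$.
\item $\phi(v^{-1})=\pm\phi(v)$, with a sign independent of $v$. For $p=3$ the sign is $-1$, so $\phi$ vanishes on involutions.
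\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1$ and $v_2$ have disjoint supports. If the supports are not adjacent, Billey's formula gives $\sigma_{v_1}\sigma_{v_2}=\sigma_{v_1v_2}$. If both are Coxeter elements and the supports are joined by one edge, it gives $\sigma_{v_1}\sigma_{v_2}=\sigma_{v_1v_2}+\sigma_{v_2v_1}$. With Lemma \ref{standard}.2, this proves Parts 1 and 2.

The transpose anti-automorphism of $G$ sends $B^-vB$ to $B^-v^{-1}B$. It induces an involution of $CH^{p+1}(G)\otimes\F_p\cong\F_p$, which must be a sign. For $p=3$ we find the sign from the Coxeter element in Proposition \ref{chow}.3, since inverting it reverses three edges.
\end{proof}

In types $D$ and $E$, let $b$ be the branch node. Consider the connected subdiagram consisting of $b$ and of $i$, $j$, $l$ nodes from the three branches. In type $E$ we order the branches as those through $5$, $3$, $2$. When $i+j+l=p$, let $[i,j,l]$ be the value of $\phi$ on the Coxeter element of this subdiagram whose only right descent is $b$. Set $[i,j,l]=0$ if there is no such subdiagram.

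If $u=s_{j_1}\cdots s_{j_r}$ follows a path, Chevalley's formula gives $\sigma_{j_r}\sigma_u=\sum\sigma_{s_hu}$, summed over the nodes $h$ outside the path and adjacent to it. Apply this to a path through $b$ with $p$ nodes. Lemma \ref{relations}.2 then gives
\begin{equation}\label{path}
[i+1,j,l]+[i,j+1,l]+[i,j,l+1]=0
\end{equation}
whenever $i+j+l=p-1$, $ijl=0$, and the subdiagram for $(i,j,l)$ exists.

Next let $x$ be an end node of a connected set $K$, with neighbor $y\in K$. Let $u=s_xs_yu'\in\Cox(K)$ have $x$ as its only left descent. Chevalley's formula gives
\begin{equation}\label{leaf}
\sigma_x\sigma_u=\sigma_{s_xs_ys_xu'}+\sum_{h\notin K,\ h\textup{ adjacent to }x}\sigma_{s_hu}.
\end{equation}

\subsection{The primes $2$ and $3$}

By Lemma \ref{relations}.1 we need only consider elements whose support is connected and not in an arm.

\begin{proof}[Proof of Proposition \ref{phi} for $p=2$]
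It suffices to show that $\phi$ is constant on the $2$-obstructions and zero elsewhere, since $\phi$ is not identically zero.

In types $D$ and $E$ the elements to consider are exactly the $2$-obstructions. Equation \eqref{path} gives $[1,1,0]=[1,0,1]=[0,1,1]$.

In type $F_4$ we must consider the $2$-obstructions and $\Cox\{2,3,4\}$. Chevalley's formula gives
\[\sigma_4\sigma_{34}=\sigma_{234},\qquad\sigma_3\sigma_{23}=\sigma_{123}+\sigma_{323}+\sigma_{423},\qquad\sigma_2\sigma_{32}=\sigma_{132}+\sigma_{232}+2\sigma_{432}.\]
So $\phi$ vanishes on $\Cox\{2,3,4\}$ and is constant on the $2$-obstructions. In type $B_n$ the last two identities hold with $1,2,3$ replaced by $n-2,n-1,n$ and the final terms omitted. In type $G_2$ we have $\sigma_2\sigma_{21}=\sigma_{212}+3\sigma_{121}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{phi} for $p=3$]
In type $E$, Equation \eqref{path} for $(2,0,0)$, $(1,0,1)$, $(0,1,1)$, and $(0,2,0)$ gives
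\[[2,1,0]=-[2,0,1]=[1,1,1]=-[0,2,1]=[1,2,0].\]
These are nonzero by Proposition \ref{chow}.3. The remaining elements have support $\{x,4,y\}$ with $x,y\in\{2,3,5\}$. They are the involutions $4xy4$, the elements $x4xy$, and their inverses. Apply Equation \eqref{leaf} to $u=x4y$. For $x=2$ it gives $\phi(x4xy)=0$. For $x=3$ or $5$ it expresses $\phi(x4xy)$ as plus or minus one of the values above.

In type $F_4$, Proposition \ref{chow}.3 shows that $\phi$ is nonzero on $\Cox\{1,2,3,4\}$. Up to inversion, the remaining elements are the involutions $2323$, $2132$, $3243$ and the six other elements on the right-hand sides of these identities:
\begin{align*}
\sigma_1\sigma_{123}&=\sigma_{1213}, & \sigma_4\sigma_{432}&=\sigma_{4342},\\
\sigma_1\sigma_{321}&=\sigma_{2321}+2\sigma_{4321}, & \sigma_4\sigma_{234}&=\sigma_{3234}+\sigma_{1234},\\
\sigma_3\sigma_{321}&=\sigma_{3231}+\sigma_{2321}+\sigma_{4321}, & \sigma_2\sigma_{234}&=\sigma_{2324}+2\sigma_{3234}+\sigma_{1234}.
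\end{align*}
Hence $\phi(1213)=\phi(4342)=0$, while $\phi(2321)=\phi(3231)=\phi(4321)$ and $\phi(2324)=-\phi(3234)=\phi(1234)$.
\end{proof}

\subsection{The prime $5$}

Here $G=E_8$. Let $\theta$ be the highest root and write $\theta^\vee=\sum a_i\alpha_i^\vee$, so that $a_5=5$. Let $\eta=\omega_5^\vee$, so that $\theta(\eta)=5$.

\begin{proof}[Proof of Proposition \ref{phi} for $p=5$]
Applying the first $28$ letters of the word \eqref{word} in turn lowers $\theta$ to $\alpha_2$. So this palindrome is a word for $s_\theta$, and it is reduced because $\ell(s_\theta)=57$. The weight of its $t$-th letter is $\beta_t(\eta)$. By Billey's formula, $N(u)$ is the value of $\xi^u(s_\theta)$ at $\eta$. For $u\neq e$ the polynomial $\xi^u(s_\theta)$ is divisible by $\theta$, so $\psi(u)=N(u)/5$ is an integer. Also $\xi^{s_i}(s_\theta)=a_i\theta$, so $\psi(s_i)=a_i$.

Let $f\in S_{\Z_{(5)}}$ and write $\partial_\theta=(1-s_\theta)/\theta$. Localizing $\tilde c(f)$ at $s_\theta$, dividing by $\theta$, and evaluating at $\eta$ gives
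\[(\partial_\theta f)(\eta)=\sum_ia_i(\partial_if)(\eta)-\sum_{\ell(u)\geq2}(-1)^{\ell(u)}\psi(u)\,(\partial_uf)(\eta).\]
If a root $\beta$ has $\beta(\eta)\equiv0\pmod5$, then the divided difference for $\beta$ agrees at $\eta$, modulo $5$, with the derivative in the direction $\beta^\vee$. This applies to $\theta$ and to every $\alpha_i$ with $i\neq5$. Since $a_5\equiv0$, the left side is congruent to the first sum. Therefore
\[\sum_{\ell(u)\geq2}(-1)^{\ell(u)}\psi(u)\,(\partial_uf)(\eta)\equiv0\pmod5.\]
The map $c$ is surjective in degrees at most five, so induction on length gives $\psi(u)\equiv0$ for $2\leq\ell(u)\leq5$. Taking $f$ of degree six now shows that $\sigma_v\mapsto\psi(v)\bmod5$ kills the image of $c$ in degree six. So this function is a multiple of $\phi$.

The multiple is nonzero. For $v=876542$, the final letter of the subword can occupy three positions. These contribute $5\cdot32$, $4\cdot500$, and $4\cdot4500$. Thus $N(v)=20160$, which is not divisible by $25$.
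\end{proof}

\begin{corollary}\label{five}
In $E_8$, if $K$ is connected with six nodes then every element of $\Cox(K)$ is a $5$-obstruction. Each of the two standard parabolic subgroups of type $D_5$ contains a $5$-obstruction.
\end{corollary}

\begin{proof}
There are five such sets $K$. Equation \eqref{path} for $(4,0,0)$, $(3,0,1)$, $(3,1,0)$, and $(2,2,0)$ gives
\[[4,1,0]=[3,1,1]=-[4,0,1],\qquad[3,2,0]=-[2,2,1]=2\,[4,0,1].\]
These are nonzero because $[4,0,1]=\pm\phi(876542)$. Equation \eqref{leaf} now gives $\phi(343256)=-\phi(134256)\neq0$ and $\phi(545231)=-\phi(654231)\neq0$.
\end{proof}

\section{Schubert polynomials at a torsion prime}\label{construct}

In this section the derived group of $G$ is simple and simply connected. Thus $\Lambda$ surjects onto the weight lattice $\Pi$, and the image of $c$ is the same as for $\Pi$. We take $k=\Z_{(p)}$ and prove:

\begin{proposition}\label{local}
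If no factor of $v$ is a $p$-obstruction, then $v$ has a Schubert polynomial over $\Z_{(p)}$.
\end{proposition}

If $(G,p)$ is not in Table \ref{table}, this follows from Proposition \ref{chow}.1 and Lemma \ref{standard}.3. From now on we assume that it is. In types $F_4$ and $E_8$ the root lattice is a copy of $\Pi$ inside $\Lambda$, so there we may and do assume $\Lambda=\Pi$.

\subsection{Bounding the length}

\begin{lemma}\label{length}
Suppose the support of $v$ is connected and not in an arm, and no factor of $v$ is a $p$-obstruction. Then one of the following holds:
\begin{enumerate}
\item $\ell(v)\leq p+1$;
\item $(G,p)=(F_4,2)$, $\ell(v)=4$, and $\sigma_v\in c(S_k)$;
\item $(G,p)=(E_8,5)$ and $\ell(v)\leq19$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{coxfactor}, the support of $v$ contains no set $K$ for which $\Cox(K)$ consists of $p$-obstructions.

\textbf{Case $p=2$.} In types $D$ and $E$ there is no such $v$. In types $B_n$ and $G_2$ the support is the multiple edge, and $\ell(v)=2$.

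In type $F_4$ the support lies in $\{2,3,4\}$. Two consecutive occurrences of $2$ in a reduced word would be separated by $3$, $34$, $43$, or $434$, giving the factor $232$. So $v=ys_2y'$ with $y\in\{e,3,43\}$ and $y'\in\langle s_3,s_4\rangle$. If $y\neq e$ then $3$ is not a left descent of $y'$, since $323$ is not a factor. The element $43243=34323$ is excluded for the same reason. The only possibilities of length greater than three are therefore $3432$, $2343$, and $3243$. For these, Chevalley's formula gives
\[\sigma_{3432}=\sigma_4\sigma_{432},\quad\sigma_{2343}=(\sigma_3-\sigma_4)\sigma_{234},\quad\sigma_{3243}=\sigma_2\sigma_{343}-\sigma_{2343}-\sigma_{3432}.\]
The classes of degree three on the right lie in $c(S_k)$ by Proposition \ref{phi}.

\textbf{Case $p=3$.} It suffices to rule out a prefix of length five. In type $E$ the support is $\{x,4,y\}$, where we may take $x\in\{3,5\}$. This parabolic subgroup has three elements of length five, namely $x4xy4$, $4yx4x$, and $yx4xy$. Each has $x4xy$ or its inverse as a factor.

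In type $F_4$ the $3$-obstructions are symmetric under $i\mapsto5-i$, so we may assume the support lies in $\{1,2,3\}$. The eight elements of length five are
\[21232,\ 23212,\ 12321,\ 21323,\ 32312,\ 13231,\ 12323,\ 23231.\]
Each of these words contains a $3$-obstruction in consecutive positions.

\textbf{Case $p=5$.} By Corollary \ref{five} the support has at most five nodes. So $\ell(v)\leq19$ unless $v$ is the longest element of a subgroup of type $D_5$. That element has every element of the subgroup as a factor, so Corollary \ref{five} excludes it.
\end{proof}

\subsection{Clearing denominators}

\begin{definition}
A homogeneous $f\in S_\Q$ is quasi-integral if $\partial_if\in S_k$ for all $i$. It is removable if $f\in S_k+S_\Q^W$.
\end{definition}

Our induction uses the averaging argument of \cite{T1} one coefficient at a time.

\begin{lemma}\label{induction}
Let $v\neq e$. Suppose that for each proper prefix $u$ of $v$, every quasi-integral $f$ with $c(f)=\sigma_u$ is removable. Then $v$ has a quasi-integral Schubert polynomial over $\Q$. If this polynomial is removable, then $v$ has a Schubert polynomial over $k$.
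\end{lemma}

\begin{proof}
We construct homogeneous $f_u$ for the prefixes $u$ of $v$, starting with $f_e=1$. We require $\partial_if_u=f_{us_i}$ if $us_i<u$, and $\partial_if_u=0$ otherwise. These equations make $f_u$ a Schubert polynomial for $u$.

Suppose such polynomials have been found in $S_k$ for all proper prefixes of $u$. Let
\[\zeta=\sum_z(-1)^{\ell(z)}f_{uz^{-1}}\,\xi^z,\]
summed over the suffixes $z\neq e$ of $u$. All of the equations \eqref{invariance} hold for $\zeta$ except possibly the one involving the coefficient of $\xi^e$. So $\zeta$ is invariant modulo $S_k\xi^e$, and its average over $W$ is $\zeta+f\xi^e$ for some homogeneous $f\in S_\Q$. The invariance of this average says that $f$ satisfies the equations required of $f_u$. In particular $f$ is quasi-integral and $c(f)=\sigma_u$. When $f$ is removable, subtracting an invariant gives $f_u\in S_k$ without changing any $\partial_if$.
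\end{proof}

\begin{lemma}\label{lowdegree}
Let $f$ be quasi-integral of degree $d$, where $d\leq p+1$, or $d=4$ for $(F_4,2)$. If $c(f)\in c(S_k)$ then $f$ is removable. The hypothesis on $c(f)$ is automatic when $d\leq p$.
\end{lemma}

\begin{proof}
Constants are removable, so let $d>0$. The class $c(f)$ has coefficients in $k$, so the last claim follows from Proposition \ref{chow}.2. We induct on $d$ and on the rank of $\Lambda$. We first show that $f$ can be changed by a removable polynomial so that $f=tg$, where $t\in S_\Z^W$ is primitive, $\deg t>0$, and $\deg g\leq p$.

If $\Lambda\neq\Pi$, let $t$ be a primitive element of the kernel of $\Lambda\to\Pi$. By induction on the rank, $f$ is removable modulo $t$. Both integral polynomials and rational invariants lift from $\Lambda/\Z t$ to $\Lambda$, which gives the claim.

If $\Lambda=\Pi$, subtract an element of $S_k$ to make $c(f)=0$. In every case of Table \ref{table}, the second basic invariant has degree greater than $d$. So $f$ is a multiple of the primitive quadratic invariant $t$.

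Now $\partial_if=t\,\partial_ig$, so $g$ is quasi-integral by Gauss's lemma. By induction on $d$ it is removable, and hence so is $f$.
\end{proof}

The longer elements of $E_8$ need a vanishing result.

\begin{lemma}\label{vanishing}
For $(E_8,5)$, every quasi-integral polynomial of degree $7\leq d\leq19$ is removable.
\end{lemma}

\begin{proof}
The roots are primitive, so $f$ is quasi-integral exactly when its image in $S_\Q/S_k$ is invariant. Write $S_k^d$ for the part of degree $d$. Then the quasi-integral polynomials of degree $d$ modulo the removable ones form the group $\mathcal H_d=H^1(W,S_k^d)$. It vanishes for odd $d$ because $-1\in W$. Let $q(x)=(x,x)$, where roots have $(\alpha,\alpha)=2$. We will show that
\begin{equation}\label{goal}
q\mathcal H_6=0\qquad\textup{and}\qquad\mathcal H_d=q\mathcal H_{d-2}\ \textup{ for } d=8,10,12,14,16,18.
\end{equation}
This proves the lemma.

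We use a device of Demazure \cite{D} twice. Let $R$ be $S_k$, or the ring $S_k[Y]$ defined in Step 2. Let $W_J$ be a standard parabolic subgroup with longest element $w_J$. If some $\delta\in R$ has $\partial_{w_J}\delta=1$, then $H^1(W_J,R)=0$. Indeed, suppose $f\in R\otimes\Q$ has $\partial_jf\in R$ for $j\in J$. Then $\partial_j(gf)\equiv\partial_j(g)f$ modulo $R$ for all $g\in R$. So $f$ is congruent modulo $R$ to the $W_J$-invariant $\partial_{w_J}(\delta f)$.

\textbf{Step 1: transfer from $E_7$.} The stabilizer of $\theta$ is the subgroup $W_J$ of type $E_7$. The lattice $\Lambda$ surjects onto the weight lattice of $E_7$, so Proposition \ref{chow}.1 supplies $\delta$, and $H^1(W_J,S_k)=0$. Let $D_\alpha$ be the derivative in the direction $\alpha^\vee$. The operator $\sum_\alpha\alpha^aD_\alpha^b$, summed over all $240$ roots, is the transfer of the $W_J$-equivariant operator $\theta^aD_\theta^b$. On cohomology it factors through $H^1(W_J,S_k)$, so it induces zero on each $\mathcal H_d$.

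The only invariant of degree four is $q^2$, up to a scalar. Evaluating at a root gives the classical identity $\sum_\alpha\alpha^4=36q^2$. Let $L$ be the Laplacian, which preserves $S_k$. Polarizing the identity shows that, on $S_k^d$,
\[\sum_\alpha\alpha^3D_\alpha=36\,d\,q\qquad\textup{and}\qquad\sum_\alpha\alpha^2D_\alpha^2=24\,d(d-1)+12\,qL.\]
The first equation gives $q\mathcal H_6=0$. The second gives $\mathcal H_d=q\mathcal H_{d-2}$ whenever $d\not\equiv0,1\pmod5$. This covers $d=8,12,14,18$.

\textbf{Step 2: adjoining a variable.} By Lemmas \ref{induction} and \ref{lowdegree} there is a quasi-integral $f$ of degree six with $c(f)=\sigma_{136542}$. In the spirit of \cite{BH}, let $R=S_k[Y]$ with $\deg Y=6$, and let $W$ act so that $Y-f$ is invariant in $R\otimes\Q$. Then $R$ is stable under $W$ and under the $\partial_i$, because $\partial_iY=\partial_if\in S_k$.

The substitution $Y\mapsto f$ commutes with the $\partial_i$. Followed by $c$, it maps $R$ onto $H^*(G/B;k)$, by Proposition \ref{chow}.3. So some $\delta\in R$ has $\partial_{w_0}\delta=1$, and $H^1(W,R)=0$.

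The derivative $\partial/\partial Y$ is $W$-equivariant. For $d<30$ only the powers $Y^0,\ldots,Y^4$ occur, so it gives an exact sequence
\[0\longrightarrow S_k^d\longrightarrow R^d\longrightarrow R^{d-6}\longrightarrow0.\]
The connecting map $(R^{d-6})^W\to\mathcal H_d$ is therefore surjective, and it commutes with multiplication by $q$.

The ring $(R\otimes\Q)^W=S_\Q^W[Y-f]$ is polynomial on generators of degrees $2,6,8,12,\ldots$. Every monomial of degree $4$ or $10$ in these generators is divisible by $q$. By Gauss's lemma, $(R^4)^W=q(R^2)^W$ and $(R^{10})^W=q(R^8)^W$. This proves \eqref{goal} for $d=10$ and $d=16$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
By Lemma \ref{standard} we may assume the support of $v$ is connected and not in an arm, so Lemma \ref{length} applies. Let $u$ be a prefix of $v$, possibly $v$ itself, and let $f$ be quasi-integral with $c(f)=\sigma_u$.

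If $\ell(u)\leq p+1$, then $\sigma_u\in c(S_k)$ by Propositions \ref{chow} and \ref{phi}, and $f$ is removable by Lemma \ref{lowdegree}. If $\ell(u)>p+1$, we are in case (2) or (3) of Lemma \ref{length}. Then $f$ is removable by Lemma \ref{lowdegree} or Lemma \ref{vanishing}, respectively. Lemma \ref{induction} completes the proof.
\end{proof}

\section{General groups and coefficient rings}\label{general}

Now $G$ is any connected reductive group and $k$ is any commutative ring.

\begin{proposition}\label{global}
If no factor of $v$ is a $k$-obstruction, then $v$ has a Schubert polynomial over $k$.
\end{proposition}

\begin{proof}
By Lemma \ref{standard}.1 we may assume the support $J$ of $v$ is connected. Let $\Gamma$ be the component of the Dynkin diagram containing $J$, with root lattice $Q$ and weight lattice $\Pi$. Say that $\lambda\in\Lambda\otimes k$ \emph{lifts} $\mu\in\Pi$ if it has the same pairings as $\mu$ with the coroots of $\Gamma$, and pairs to zero with all other simple coroots. The weights that lift form a subgroup $\Pi'$ containing $Q$. By hypothesis $\omega_j\in\Pi'$ for all $j\in J$.

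\textbf{Case 1:} $\Pi'\neq\Pi$. We check that $J$ lies in an arm whose first node $j_1$ has $\omega_{j_1}\in\Pi'$, so that Lemma \ref{standard}.2 applies.
\begin{itemize}
\item In types $A$ and $C$, no two adjacent fundamental weights lie in $\Pi'$. So $J$ is a single node.
\item In type $B_n$, the set $J$ lies in the arm $1,\ldots,n-1$.
\item In type $D_n$ with $\omega_1\in\Pi'$, the set $J$ lies in the arm $1,\ldots,n-2$. If $\omega_1\notin\Pi'$, then $J$ contains no odd $j\leq n-2$, and does not contain both $n-1$ and $n$. So $J$ is a single node or one of the arms $n-1,n-2$ and $n,n-2$.
\item In type $E_6$, the set $J$ lies in the arm $2,4$. In type $E_7$ it is $\{6\}$ or lies in the arm $1,3,4$.
\end{itemize}

\textbf{Case 2:} $\Pi'=\Pi$. Let $\hat\Lambda$ be the lattice with basis $\hat\omega_i,\hat\alpha_i$ for $i\in\Gamma$. Give it the simple roots $\hat\alpha_i$, and let $\hat\omega_i$ and $\hat\alpha_i$ pair with the coroots as $\omega_i$ and $\alpha_i$ do. This is a root datum of the kind considered in Section \ref{construct}. Send $\hat\alpha_i$ to $\alpha_i$ and $\hat\omega_i$ to a lift of $\omega_i$. The resulting map $\Sym(\hat\Lambda)\to S_k$ commutes with $\partial_i$ for $i\in\Gamma$, and its image is killed by the other $\partial_i$.

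Consider the homogeneous $f\in\Sym(\hat\Lambda)$ of degree $\ell(v)$ such that $\partial_uf=0$ unless $u$ is a suffix of $v$. The integers $\partial_vf$ form an ideal $m\Z$. Proposition \ref{local} applies to all large primes, so $m\neq0$. It also shows that $m$ is not divisible by any prime that is noninvertible in $k$. Hence $m$ is invertible in $k$. If $\partial_vf=m$, the image of $f/m$ is a Schubert polynomial for $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{global} shows that (4) implies (1), and clearly (1) implies (2). Write $M=H^*_T(X_w;k)$.

\textbf{(2) implies (1).} We use Miyata's theorem \cite{Mi}: over a module-finite algebra over a commutative Noetherian ring, a short exact sequence of finitely generated modules splits if its middle term is isomorphic to the direct sum of its ends.

Let $M'\subseteq M$ be the $S_k$-span of the $\xi^v$ with $\ell(v)<d$, and assume by induction that $M'$ has a homogeneous invariant basis. In degree $d$ there is an exact sequence of $k[W]$-modules
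\[0\longrightarrow(M')^d\longrightarrow M^d\longrightarrow k^m\longrightarrow0,\]
where $m$ counts the elements of length $d$ in $I_w$ and $W$ acts trivially on $k^m$. By (2), the middle term is isomorphic to the sum of the ends. The sequence is defined over $\Z$, and the isomorphism is defined over a finitely generated subring of $k$. So the sequence splits, and the splitting supplies the invariant basis elements of degree $d$.

\textbf{(1) implies (3).} Each simple root is primitive in $\Lambda$ or is twice an element of $\Lambda$. Suppose $\alpha_i=2\mu$. Then $\alpha_i$ pairs evenly with every coroot, so it is the long simple root of a component of type $C_n$ with $n\geq1$. The orbit of $\mu$ spans a copy of the weight lattice of that component. We may therefore write $W=W'\times W''$ and $\Lambda=\Lambda'\oplus\Pi''$, compatibly with roots and coroots. Here the simple roots of $W'$ are primitive, and $\Pi''$ is the weight lattice of a product of symplectic groups with Weyl group $W''$.

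Let $v=v'v''\in I_w$ with $v'\in W'$ and $v''\in W''$. Then $\sigma_{v''}\in c(S_k)$ by Proposition \ref{chow}.1, and $v'\in I_w$. By (1) there is an invariant class $\sum g_u\xi^u$ of degree $\ell(v')$ with $g_u=\delta_{u,v'}$ for all $u$ of length $\ell(v')$. A primitive root is not a zero divisor in $S_k$, so Equation \eqref{invariance} gives $g_u=(-1)^{\ell(u)}\partial_ug_e$ for $u\in W'$. Setting the variables from $\Pi''$ to zero in $g_e$ produces a polynomial with image $\pm\sigma_{v'}$. Hence $\sigma_v=\sigma_{v'}\sigma_{v''}$ lies in $c(S_k)$.

\textbf{(3) implies (4).} Let $u$ be a factor of an element of $I_w$. Since $I_w$ is closed under suffixes, some $uz\in I_w$ has $\ell(uz)=\ell(u)+\ell(z)$. If $c(f)=\sigma_{uz}$ then $c(\partial_zf)=\sigma_u$. For $u=s_i$, this says that $u$ is not a $k$-obstruction.

Suppose $u$ has length $p+1$ and lies in one component, where $p$ is not invertible in $k$. Map $k$ to a residue field of characteristic $p$, and map $\Lambda$ to the weight lattice of the component. We obtain $\phi(u)=0$, so $u$ is not a $p$-obstruction by Proposition \ref{phi}.

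Finally, when $P=B$ the set $I_w$ contains all factors of its elements. This gives the last sentence of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{DE}]
If the support of $w$ contains the branch node and two of its neighbors, then $w$ has a $2$-obstruction as a factor by Lemma \ref{coxfactor}. Otherwise every connected subset of the support lies in an arm. Then every $v\in I_w$ has a Schubert polynomial over $k$ by Lemma \ref{standard}.
\end{proof}

\end{document}
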